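\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{crl}{Corollary}
\newtheorem{re}{Remark}

\def\Z{{\mathbb Z}}
\newcommand{\vsm}{{)\,(}}
\newcommand{\hsm}{{\asymp}}
\newcommand{\kept}{{\times}}

\title{Quadratic Growth of Virtual Crossing Numbers\\ by a Count Modulo Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Manturov's theorem that the virtual crossing
number of a virtual knot can be quadratic in its classical crossing
number.

The earlier proofs (\cite{Ma,KM}) use invariants valued in graphs modulo
relations, and need to know that such graphs have unique reduced forms.
We only count, modulo two, the ways of smoothing a diagram to one fixed
graph. Apart from the existence of Euler circuits, the one result we
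quote is the planar separator theorem.
\end{abstract}

\section{Introduction}

The idea of this note is a {\em count modulo two}. Fix a four-valent
graph $G$ without loops and multiple edges. In a virtual knot diagram,
smooth all the even crossings and any of the odd ones. We show that the
number of ways of obtaining $G$ keeps its parity under the Reidemeister
moves. If $G$ is connected and {\em bipartite}, then any Euler circuit
of $G$ gives a diagram for which there is exactly one way. Hence every
diagram of this knot contains a drawing of $G$, and it remains to choose
$G$ with a large crossing number.

Quadratic growth was discovered by Manturov \cite{Ma}, and the plan of
finding one graph inside all diagrams of a knot is his. His proof rests
on the parity bracket \cite{Free,Parity}, whose values are sums of framed
graphs modulo the second Reidemeister move. It needs the invariance of
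the bracket, the uniqueness of irreducible representatives of such
graphs, and a procedure which adds chords to a chord diagram to make it
irreducibly odd. Kauffman and Manturov \cite{KM} indicated a second
proof by means of the $sl(3)$ bracket. It avoids parity, but needs a case
analysis of overlapping bigons and quadrilaterals to show that
Kuperberg's relations reduce non-planar graphs in a unique way.

Our count is a modification of the parity bracket in which the odd
crossings may be smoothed as well. The second Reidemeister move is then
absorbed by a cancellation of states in pairs. So no relations are
imposed on graphs, and there is no uniqueness statement to prove. No
chords have to be added either, because in a bipartite graph all
crossings are odd from the start.

The other ingredients are borrowed. The properties of parity and the
smoothing of even crossings modulo two come from \cite{Free,Parity}. The
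third move is deduced from the second by Kauffman's argument
\cite{State}, which is also used in \cite{Free}. State sums with three
choices at a crossing were studied by Ilyutko and Manturov \cite{IM};
there the graphs are still taken modulo the second move, and the
conditions on the coefficients do not allow all three choices to have
weight one. Finally, it is well known that graphs of bounded degree can
have quadratic crossing number, and both earlier proofs take this for
granted. For completeness we prove it (Lemma \ref{graph}) by the usual
means: a counting argument in the manner of Pinsker \cite{Pi} and
Leighton's separator method \cite{Le}, see also \cite{PSSz}.

{\bf Notational remark.} As in \cite{Ma}, we write $cl(K)$ and $vi(K)$
for the least number of classical and of virtual crossings,
respectively, in a diagram of a virtual knot $K$, and $cr(G)$ for the
crossing number of a graph $G$.

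\section{Virtual Knots and Their Smoothings}

A {\em virtual diagram} is a generic immersion of one or several circles
in the plane in which each double point is either {\em classical}, with
one branch marked as passing over, or {\em virtual}. A {\em virtual knot}
\cite{VKT} is a class of one-component diagrams under planar isotopy, the
three Reidemeister moves $\Omega_1,\Omega_2,\Omega_3$, performed in discs
free of virtual crossings, and the {\em detour move}, which redraws an
arc having no classical crossings and makes all its new crossings
virtual.

The lower bounds for $vi(K)$ known before \cite{Ma}, such as those of
\cite{DK,ST}, were at most linear in $cl(K)$. The difficulty is that a
diagram may save on virtual crossings at the price of arbitrarily many
classical ones.

\subsection{Parity}

Travelling once along a knot diagram, we make two {\em passages} through
each classical crossing. Colour the passages black and white alternately.
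A crossing is {\em odd} if its two passages have the same colour, and
{\em even} otherwise. This is the Gaussian parity. It has two properties.

\begin{enumerate}
\item[(P1)] A crossing which survives a move keeps its parity.

\item[(P2)] The number of odd crossings among the $k$ crossings taking
part in a move $\Omega_k$ is even.
\end{enumerate}

Indeed, the crossings of $\Omega_k$ occupy $k$ pairs of consecutive
passages. The moves $\Omega_1$ and $\Omega_2$ insert or delete these
pairs, and $\Omega_3$ transposes each pair, thus changing the colours of
all six passages. The other passages keep their colours, and a detour
move changes nothing. This gives (P1). The $k$ pairs contain exactly $k$
black passages; an even crossing supplies one of them, and an odd crossing
supplies none or two. So the number of even crossings is congruent to $k$
modulo two, which is (P2).

\subsection{The count}

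A {\em labelled diagram} is a virtual diagram, with any number of
components, whose classical crossings are labelled ``even'' or ``odd'' in
an arbitrary way. A {\em state} $s$ of a labelled diagram $D$ is a choice
\begin{center}
\begin{tabular}{ll}
at each even crossing: & of a smoothing, $\vsm$ or $\hsm$;\\
at each odd crossing: & of a smoothing, $\vsm$ or $\hsm$, or of a vertex
$\kept$.
\end{tabular}
\end{center}
Overcrossings and undercrossings play no role. A state defines an abstract
four-valent graph $D_s$: its vertices are the crossings where $\kept$ was
chosen, and its edges follow the smoothed diagram, going straight through
the virtual crossings. This graph may have loops, multiple edges, and
circles without vertices. We call a graph {\em simple} if it has none of
these.

For a simple four-valent graph $G$, put
$$
N_G(D)=\#\{s : D_s\mbox{ is isomorphic to }G\}\bmod 2 .
$$

\begin{thm}\label{inv}
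If $D$ and $D'$ are diagrams of the same virtual knot, both labelled by
the Gaussian parity, then $N_G(D)=N_G(D')$.
\end{thm}

\begin{proof}
A detour move does not change the graphs $D_s$. For a Reidemeister move,
the labels outside the disc of the move agree by (P1), so we may fix the
choices made there and compare the choices inside the disc.

{\em The first move.} The crossing of the curl is even by (P2). One
smoothing splits off a circle and so cannot give $G$. The other one
removes the curl.

{\em The second move.} By (P2) the two crossings have the same label. We
show that removing a bigon with equally labelled crossings preserves $N_G$
for {\em any} labelled diagram. Draw the two strands vertically, one
crossing above the other. The choices at the two crossings give the
following fragments; if the crossings are even, omit the last row and the
last column.
$$
\begin{array}{c|ccc}
      & \vsm  & \hsm          & \kept \\ \hline
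\vsm  & \vsm  & \hsm          & \kept \\
\hsm  & \hsm  & \mbox{circle} & \mbox{loop} \\
\kept & \kept & \mbox{loop}   & \mbox{double edge}
\end{array}
$$
A fragment containing a circle, a loop or a double edge cannot give $G$.
The fragments $\hsm$ and $\kept$ occur twice each and cancel. What remains
is $\vsm$, the diagram with the bigon removed.

{\em The third move.} By (P2), one of the three crossings is even and the
other two have the same label. Draw three vertical strands, and write
$x_i$ for a crossing between the positions $i$ and $i+1$, and $e_i$ for its
smoothing $\hsm$. After rotating the disc, the move replaces the fragment
$x_1x_2x_1$ by $x_2x_1x_2$, where, by (P1), the middle crossing is even in
both words and the four outer crossings have a common label. Summing over
the two smoothings of the middle crossing, and keeping all other labels,
we get
\begin{align*}
N_G(x_1x_2x_1)&=N_G(x_1x_1)+N_G(x_1e_2x_1),\\
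N_G(x_2x_1x_2)&=N_G(x_2x_2)+N_G(x_2e_1x_2).
\end{align*}
The first summands are equal: by the previous step, both $x_1x_1$ and
$x_2x_2$ can be replaced by three parallel strands. The second summands
are equal because $x_1e_2x_1$ and $x_2e_1x_2$ are the same picture. It
consists of an arc joining the two outer top ends, an arc joining the two
outer bottom ends, and a strand which joins the middle ends and crosses
each arc once.
\end{proof}

\subsection{Crossing numbers and separators}

A {\em drawing} of a graph is an immersion of it in the plane whose only
multiple points are finitely many transverse double points interior to
edges. The {\em crossing number} $cr(G)$ is the least number of double
points in a drawing of $G$. It does not increase on passing to a subgraph
and does not change when edges are subdivided.

We shall use the planar separator theorem in the following form.

\begin{thm}[Lipton and Tarjan \cite{LT}]\label{sep}
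Let the $p$ vertices of a planar graph carry non-negative weights with sum
at most $1$. Then they can be partitioned into sets $A,B,C$ so that no edge
joins $A$ to $B$, each of $A$ and $B$ has weight at most $2/3$, and
$|C|\le\sqrt{8p}$.
\end{thm}

\section{The Main Theorem}

Here is the theorem of \cite{Ma}, with explicit constants which we have
not tried to optimise.

\begin{thm}\label{main}
For every $n\ge 2^{20}$ divisible by $4$ there is a virtual knot $K_n$ with
$$
cl(K_n)=n\qquad\mbox{and}\qquad 2^{-22}n^2<vi(K_n)<2n^2 .
$$
\end{thm}

We deduce it from one lemma on knots and one on graphs.

\begin{lem}\label{knot}
For every connected simple bipartite four-valent graph $G$ with $n$
vertices there is a virtual knot $K$ with $cl(K)=n$ and
$cr(G)\le vi(K)<2n^2$.
\end{lem}

\begin{lem}\label{graph}
For every $m\ge 32$ there is a connected four-valent graph $H$ with $m$
vertices and no loops (multiple edges are allowed) such that
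$cr(H)>2^{-17}m^2-m$.
\end{lem}

\begin{proof}[Proof of the Main Theorem]
Let $m=n/4\ge 2^{18}$ and take $H$ from Lemma \ref{graph}. Define a graph
$G$ with two vertices $u',u''$ for each vertex $u$ of $H$, and one vertex
for each edge of $H$; the vertex of an edge with ends $u,w$ is joined to
$u',u'',w',w''$. This graph is connected, simple, bipartite and
four-valent, and it has $2m+2m=n$ vertices. Deleting all the vertices
$u''$ leaves a subdivision of $H$. Therefore
$$
cr(G)\ge cr(H)>2^{-17}m^2-m\ge 2^{-18}m^2=2^{-22}n^2,
$$
and Lemma \ref{knot} gives the required knot.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{knot}]
An Euler circuit of $G$ splits the four half-edges at each vertex into two
pairs of consecutive ones. Represent the half-edges by $4n$ points of a
horizontal line, so that those of one vertex form a block of four
successive points, with the two pairs in positions $1,3$ and $2,4$. Join
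each pair by a semicircle below the line, and join the two halves of each
edge by a semicircle above the line. We get one closed curve, which follows
the Euler circuit. Below the line it has one double point for each vertex
of $G$; make these classical crossings in any way. Any two of the $2n$ upper
semicircles meet at most once; remove triple points by a small
perturbation, and make the upper double points virtual. This is a diagram
$D$ of a virtual knot $K$, so $cl(K)\le n$ and
$vi(K)\le\binom{2n}{2}<2n^2$.

The Euler circuit visits the two parts of $G$ alternately, so the colour of
a passage is determined by the part containing its vertex. Thus all
classical crossings of $D$ are odd. The only state of $D$ with $n$ vertices
is the one which smooths nothing, and its graph is $G$. Hence $N_G(D)=1$.

By Theorem \ref{inv}, every diagram $D'$ of $K$ has a state $s$ with $D'_s$
isomorphic to $G$. In particular, $D'$ has at least $n$ classical
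crossings. Performing the smoothings of $s$ in the plane, we obtain a
drawing of $G$ whose double points are the virtual crossings of $D'$. So
there are at least $cr(G)$ of them.
\end{proof}

\begin{proof}[Proof of Lemma \ref{graph}]
Let $Z$ be a cycle with $m$ vertices and let $\pi$ be a permutation of its
vertices. The edges of $Z$ together with those of its image $\pi(Z)$ form a
connected four-valent graph $H$ without loops. An edge {\em leaves} a set
of vertices $X$ if exactly one of its ends is in $X$. Call $X$
{\em balanced} if $m/4\le|X|\le 3m/4$. We first choose $\pi$ so that
\begin{equation}\label{cut}
\mbox{more than $m/32$ edges of $H$ leave every balanced set.}
\end{equation}

Call a balanced set {\em thin} if at most $m/32$ edges of $Z$ leave it.
These edges determine the set up to complement, so the number of thin sets
is at most
$$
2\sum_{j\le m/32}\binom{m}{j}\le 2\,(32e)^{m/32}<2\cdot 2^{7m/32}.
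$$
For $m/4\le j\le m/2$ we have $\binom{m}{j}\ge(m/j)^j\ge 2^{m/2}$; the last
inequality is an equality at both ends of the interval, and $j\log(m/j)$ is
concave. So, for given thin sets $X,Y$, a uniformly random $\pi$ takes $X$
to $Y$ with probability at most $\binom{m}{|X|}^{-1}\le 2^{-m/2}$. The
probability that this happens for some pair of thin sets is less than
$4\cdot 2^{7m/16-m/2}=4\cdot 2^{-m/16}\le 1$. Fix $\pi$ for which it does
not happen. Then (\ref{cut}) holds, since for a balanced set $Y$ violating
it both $\pi^{-1}(Y)$ and $Y$ would be thin.

Now draw $H$ with $k=cr(H)$ double points and turn these points into
vertices. We get a planar graph with $m+k$ vertices. Give weight $1/m$ to
the vertices of $H$ and weight $0$ to the others, and take $A,B,C$ from
Theorem \ref{sep}, with $A$ at least as heavy as $B$. Let $Y$ be the set of
vertices of $H$ lying in $A$, so that $(m-|C|)/2\le|Y|\le 2m/3$. Every edge
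of $H$ leaving $Y$ contains a point of $C$, and every point of $C$ lies on
at most four edges of $H$. If $|C|\le m/128$, then $Y$ is balanced and at
most $m/32$ edges leave it, contrary to (\ref{cut}). Hence
$8(m+k)\ge|C|^2>2^{-14}m^2$, that is, $k>2^{-17}m^2-m$.
\end{proof}

\begin{re}
The Gaussian parity and the count $N_G$ depend only on the abstract graph
of a diagram and on which half-edges are opposite at its vertices. So the
lower bounds of Theorem \ref{main} remain true for knots modulo
virtualisation, as was noted for the original proof in \cite{Ma}, and they
remain true when crossing switches are allowed as well.
\end{re}

\end{document}
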